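# A short proof that greedy sequences on the sphere have optimal second-order energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilyk, Kryvonos, Matzke and Saff proved that the energy of a greedy sequence on $\mathbb S^d$ has a second term of optimal order for the Riesz kernels with $d-2\le s<d$, the logarithmic kernel on $\mathbb S^2$, and the Green kernel. Their proof rests on three separation theorems. We give an elementary proof that uses no separation. All cases follow from one lemma: a bump function is the potential of an explicit small density. The same proof covers every $0\le s<d$. In the logarithmic case it gives, asymptotically, at least half of the optimal coefficient of $N\log N$ in every dimension.

## 1. Statement and background

Let $\sigma$ be the normalized surface measure on $\mathbb S^d\subset\mathbb R^{d+1}$, $d\ge1$. We consider three kernels $K$, each with an exponent $s$.

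- **Riesz:** $K(x,y)=f(|x-y|^2)$ with $f(v)=v^{-s/2}/s$ and $0<s<d$.
- **Logarithmic:** $K(x,y)=f(|x-y|^2)$ with $f(v)=-\frac12\log v$. Here $s=0$.
- **Green**, for $d\ge3$: $K(\cdot,y)$ is the mean-zero solution of $-\Delta K(\cdot,y)=\delta_y-1/V$, where $\Delta=\operatorname{div}\nabla$ and $V$ is the volume of $\mathbb S^d$. Here $s=d-2$.

Put
$$I=\int K(x,y)\,d\sigma(y),\qquad E_N=\sum_{1\le i\ne j\le N}K(x_i,x_j).$$
The number $I$ does not depend on $x$. A sequence $(x_n)$ is *greedy* if $x_{n+1}$ minimizes $\sum_{j\le n}K(\cdot,x_j)$ for every $n\ge1$. Ties may be broken arbitrarily.

The letters $c,C$ denote positive constants that depend only on $d$ and $K$ and may change from line to line.

**Theorem.** *Every greedy sequence satisfies the following.*

**(a)** *For the Riesz and Green kernels and all $N\ge2$,*
$$cN^{1+s/d}\le IN^2-E_N\le CN^{1+s/d}.$$

**(b)** *For the logarithmic kernel on $\mathbb S^d$ and all $N\ge3$,*
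$$\frac1{2d}N\log N-\frac1dN\log\log N-CN\le IN^2-E_N\le\frac1dN\log N+CN.$$

**(c)** *For the logarithmic kernel on $\mathbb S^2$ and all $N\ge2$,*
$$cN\log N\le IN^2-E_N\le\tfrac12N\log N+CN.$$

### Previous results

The right-hand inequalities hold for all configurations and are known; see [2] and [4, §6.4], and [5, 6] for the Green kernel. We reprove them in §6 for completeness. The substance of the theorem is in the left-hand inequalities.

The main results of Bilyk, Kryvonos, Matzke and Saff [1, Theorems 1.4 and 1.9] are part (c), and part (a) for the Green kernel and for Riesz kernels with $d\ge2$ and $s\ge d-2$. They first show that greedy points are $cN^{-1/d}$-separated. This uses equilibrium problems with external fields [7] for Riesz kernels, the argument of [8] for the logarithm, and harmonic balls [9] for the Green kernel. They then apply mean-value estimates on disjoint caps. They finish with the minimal-energy bound in the Riesz case, and with recursions for the normalized energy in the other two cases.

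The Riesz case has an earlier history. Using spherical harmonics, Wagner [2] proved that the potential of any $n$ points deviates from its mean by at least $cn^{s/d}$ in $L^1$. By (1) and (2) below, this implies the left inequality of (a) for all Riesz kernels with $0<s<d$. Optimal-order greedy bounds in that range are also stated in the preprint [3]. We use neither result, and claim no novelty for the Riesz statement. On the circle, sharper results are known [10].

### What is new

The main contribution is the proof. The left-hand inequalities are proved in §§2–5 from a change of variables, Leibniz's rule and the definition of the Green function. There is no use of separation, subharmonicity, equilibrium measures, spherical harmonics or minimal-energy estimates.

The proof also gives two statements that, to my knowledge, are new.

- The left inequality of (b) for $d\ge2$. The paper [1] treats only $d=2$, with an unspecified coefficient.
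- The Green case of Proposition 3, a polarization bound for arbitrary configurations.

Passing through the $L^1$ norm of the potential follows Wagner. Lemma 1 is the classical Kelvin-transform identity, familiar from the extremals of the Hardy–Littlewood–Sobolev inequality [11], and we include its proof. Differentiating this identity is what replaces both the separation theory and the harmonic analysis.

## 2. The depth of the potential

For any points $x_1,x_2,\dots$ put
$$k=K-I,\qquad U_n=\sum_{j\le n}k(\cdot,x_j),\qquad m_n=-\min U_n,$$
with $U_0=0$ and $m_0=0$. The function $U_n$ has mean zero, so $m_n\ge0$ and
$$\|U_n\|_1=2\int\max(-U_n,0)\,d\sigma\le2m_n.\tag{1}$$

Let $D_N=IN(N-1)-E_N$, so that $IN^2-E_N=D_N+IN$. For a greedy sequence $U_n(x_{n+1})=-m_n$, and therefore
$$D_N=-\sum_{1\le i\ne j\le N}k(x_i,x_j)=2\sum_{n=0}^{N-1}m_n.\tag{2}$$
It thus suffices to bound the depths $m_n$ from below.

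We use the standard fact that a cap $\{y:|x-y|\le r\}$ has measure at most $Cr^d$ for all $r>0$, and at least $cr^d$ for $r\le1$.

## 3. A bump function is a potential

For the Riesz and logarithmic kernels and $t>0$, define
$$k_t(x,y)=f(t+|x-y|^2)-I_t,\qquad I_t=\int f(t+|x-y|^2)\,d\sigma(y)\le I,$$
$$P_t(x,z)=\frac{\big(t(t+4)\big)^{(d-s)/2}}{J\,\big(t+|x-z|^2\big)^{d-s/2}},\qquad J=\int|x-y|^{-s}\,d\sigma(y).$$

**Lemma 1.** *We have $\int P_t(x,z)\,d\sigma(z)\le1$, with equality if $s=0$, and*
$$k_t(x,y)=\int P_t(x,z)\,k(z,y)\,d\sigma(z).\tag{3}$$

*Proof.* Fix $x$. Choose $\lambda\in(0,1)$ with $(1-\lambda)^2=\lambda t$, and put $a=\lambda x$ and $\beta=\sqrt{t(t+4)}$. Then $1-|a|^2=\lambda\beta$, and $|z-a|^2=\lambda(t+|x-z|^2)$ for $z\in\mathbb S^d$. Hence
$$w(z):=\frac{1-|a|^2}{|z-a|^2}=\frac{\beta}{t+|x-z|^2}.$$

Let $z^*$ be the other endpoint of the chord from $z$ through $a$. By the intersecting chords theorem, $z^*=a-w(z)(z-a)$. So the involution $z\mapsto z^*$ is an inversion centred at $a$ followed by reflection in $a$. The distance formula for inversions gives
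$$|z^*-y^*|^2=w(z)\,w(y)\,|z-y|^2.$$
Letting $y\to z$ shows that the map stretches lengths at $z$ by $w(z)$, so its Jacobian on the sphere is $w(z)^d$. Changing variables in $I=\int K(z,y^*)\,d\sigma(z)$ gives
$$I=\int f\big(w(z)w(y)|z-y|^2\big)\,w(z)^d\,d\sigma(z).\tag{4}$$

If $s>0$, then $I=J/s$, and (4) reads
$$\int w(z)^{d-s/2}K(z,y)\,d\sigma(z)=I\,w(y)^{s/2}.$$
Dividing by $J\beta^{s/2}$ gives
$$\int P_t(x,z)K(z,y)\,d\sigma(z)=f(t+|x-y|^2).\tag{5}$$
Integrating (5) in $y$ yields $\int P_t(x,z)\,d\sigma(z)=I_t/I\le1$.

If $s=0$, then $P_t(x,\cdot)=w^d$ is the Jacobian, so it has integral $1$. Expanding the logarithm in (4) gives (5) up to an additive term independent of $y$.

In both cases the two sides of (3) differ by a term independent of $y$. Both sides have mean zero in $y$, so they are equal. ∎

Now let $K$ be any of the three kernels. For $0<r\le1$ define a bump of width $r$ and its mean:
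$$\phi(x,y)=\Big(1+\frac{|x-y|^2}{r^2}\Big)^{-d-s/2},\qquad b=\int\phi(x,y)\,d\sigma(y).$$
We have $\phi\le1$ everywhere, and $\phi\le4^{-di}$ on the shell $2^ir<|x-y|\le2^{i+1}r$, which has measure at most $C2^{di}r^d$. Summing over $i\ge0$ gives $b\le Cr^d$.

**Lemma 2.** *There is a continuous symmetric function $g$, depending on $r$, such that*
$$\phi(x,y)-b=\int g(x,z)\,k(z,y)\,d\sigma(z),\qquad\int|g(x,z)|\,d\sigma(x)\le Cr^s.$$
*For the Riesz and logarithmic kernels, moreover, $|g|\le Cr^sP_{r^2}$.*

*Proof. Riesz and logarithmic kernels.* Differentiate (3) $d$ times in $t$, at $t=r^2$. We may differentiate under the integral because $P_t$ is smooth and $k(\cdot,y)$ is integrable. Since $f^{(d)}(v)=\kappa v^{-d-s/2}$ with $\kappa\ne0$, we obtain the required identity with
$$g=\kappa^{-1}t^{d+s/2}\,\partial_t^dP_t.$$
As a function of $t$, $P_t$ is a constant times a product of three factors $(t+h)^\gamma$, with $h\ge0$ and $|\gamma|\le d$. For $j\le d$, each factor satisfies
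$$|\partial_t^j(t+h)^\gamma|\le Ct^{-j}(t+h)^\gamma.$$
Leibniz's rule gives $|\partial_t^dP_t|\le Ct^{-d}P_t$, so $|g|\le Cr^sP_t$. The integral bound follows from Lemma 1.

*Green kernel.* By the definition of $K$, the identity holds with $g(x,z)=-V\Delta_z\phi(x,z)$. On functions of $v=|x-z|^2$, the Laplacian is $v(4-v)\partial_v^2+d(2-v)\partial_v$. Also $|\partial_v^j\phi|\le C(r^2+v)^{-j}\phi$ for $j=1,2$. Hence $|g|\le Cr^{-2}\phi$, whose integral is at most $Cr^{d-2}=Cr^s$. ∎

Summing Lemma 2 over $y=x_1,\dots,x_n$ gives the formula used in all cases:
$$F(x):=\sum_{j\le n}\phi(x,x_j)-nb=\int g(x,z)\,U_n(z)\,d\sigma(z).\tag{6}$$

## 4. The Riesz and Green kernels

**Proposition 3.** *Any $n\ge1$ points satisfy $m_n\ge cn^{s/d}$. Equivalently,*
$$\min_x\sum_{j\le n}K(x,x_j)\le In-cn^{s/d}.$$

*Proof.* Put $\theta=2^{-d-s/2}$, so that $\phi(x,y)\ge\theta$ when $|x-y|\le r$. Take $r=\varepsilon n^{-1/d}$. Since $b\le Cr^d$, we can fix $\varepsilon\in(0,1]$, independent of $n$, so that $nb\le\theta/2$.

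Let $M(x)$ be the number of $j\le n$ with $|x-x_j|\le r$. Wherever $M(x)\ge1$,
$$F(x)\ge\theta M(x)-\theta/2\ge\tfrac\theta2M(x).$$
Thus $|F|\ge\frac\theta2M$ everywhere. By (6), Lemma 2 and (1),
$$c\,nr^d\le\frac\theta2\int M\,d\sigma\le\|F\|_1\le Cr^s\|U_n\|_1\le2Cr^sm_n.$$
Since $nr^d=\varepsilon^d$, this gives $m_n\ge cn^{s/d}$. ∎

For a greedy sequence and $N\ge2$, (2) now gives
$$D_N\ge c\sum_{n=1}^{N-1}n^{s/d}\ge cN^{1+s/d}.$$
For the Riesz and Green kernels $I\ge0$, so $IN^2-E_N\ge D_N$. This proves the left inequality of (a).

## 5. The logarithmic kernel

When $s=0$, Proposition 3 gives only $m_n\ge c$. To gain the logarithm, we show that if $m_n$ is small at some step, then $D_n$ is already large.

**Proposition 4.** *A greedy sequence for the logarithmic kernel satisfies, for all $n\ge0$ and $0<r\le1$,*
$$D_n\ge n\log(1/r)-In-Cr^{-2d}m_n^2.$$

*Proof.* Let $t=r^2$. By Lemma 1, $P_t(x,\cdot)$ is a probability density. It is proportional to $\phi(x,\cdot)$, so
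$$P_t=\phi/b,\qquad \max P_t=1/b=(1+4/t)^{d/2}\le Cr^{-d}.$$
Lemma 2 therefore gives $|g|\le Cr^{-d}$. By (6) and (1), $\|F\|_\infty\le Cr^{-d}m_n$.

A minimum is at most an average, so the greedy rule and (3) give
$$U_{j-1}(x_j)\le\int P_t(x_j,z)\,U_{j-1}(z)\,d\sigma(z)=\sum_{i<j}k_t(x_i,x_j).$$
Sum over $j\le n$, multiply by two, and add the $n$ diagonal terms $k_t(x_j,x_j)=\log(1/r)-I_t$. Using (3) again, we get
$$-D_n+n\big(\log(1/r)-I_t\big)\le\sum_{i,j\le n}k_t(x_i,x_j)=\int\sum_{j\le n}P_t(x_j,z)\,U_n(z)\,d\sigma(z).$$
Now $\sum_jP_t(x_j,\cdot)=n+F/b$, and $U_n$ has mean zero. So the right side equals
$$\frac1b\int FU_n\,d\sigma\le\frac1b\,\|F\|_\infty\|U_n\|_1\le Cr^{-2d}m_n^2.$$
Since $I_t\le I$, the claim follows. ∎

**The left inequality of (b).** Let $N\ge3$, and define $r$ by $r^{2d}=(\log N)^2/N$. This number lies in $[1/N,1]$, so
$$L:=\log(1/r)=\frac1{2d}\log N-\frac1d\log\log N\in[0,\log N].$$
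Let $n$ be the largest index in $\{0,\dots,N-1\}$ with $m_n\le\log N$. It exists because $m_0=0$. Proposition 4 gives $D_n\ge nL-CN$, and $m_i>L$ for $n<i<N$. By (2),
$$D_N\ge D_n+2(N-1-n)L\ge(N-1)L-CN.$$
Hence $IN^2-E_N=D_N+IN\ge NL-CN$, as claimed.

**The left inequality of (c).** Part (b) proves it for $N\ge N_0$, where $N_0$ is an absolute constant. For the remaining $N$ it suffices to show that $IN^2-E_N\ge cN$.

On $\mathbb S^2$, the variable $q=|z-y|^2/4$ is uniformly distributed on $[0,1]$. Hence
$$I=\tfrac12-\log2,\qquad k=-\tfrac12(1+\log q),\qquad m_1=\tfrac12.$$
Integrate $k(\cdot,x_{n+1})=U_{n+1}-U_n$ over the hemisphere $H$ centred at $x_{n+1}$. Since $U_{n+1}$ has mean zero,
$$\tfrac14\log2=-\int_{\mathbb S^2\setminus H}U_{n+1}\,d\sigma-\int_HU_n\,d\sigma\le\tfrac12(m_{n+1}+m_n).$$
So $m_n+m_{n+1}\ge\frac14$, and for $N\ge2$,
$$D_N\ge m_1+\sum_{n=1}^{N-2}(m_n+m_{n+1})\ge\frac N4.$$
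Therefore $IN^2-E_N\ge(\frac34-\log2)N$, and $\frac34-\log2>0$.

## 6. The right-hand inequalities

These known bounds are quoted from the literature in [1]. We derive them by the power-series method of Bilyk and Brauchart [12, 13]. The argument applies to any $N\ge2$ distinct points.

Put $u=1-|x-y|^2/4=(1+\langle x,y\rangle)/2\in[0,1]$. Each kernel has the form
$$K=\text{const}+\sum_{\ell\ge1}\alpha_\ell u^\ell.$$
Writing $(p)_\ell$ for the rising factorial, the coefficients in the Riesz, logarithmic and Green cases are respectively
$$\alpha_\ell=\frac{(s/2)_\ell}{s\,2^s\,\ell!},\qquad\alpha_\ell=\frac1{2\ell},\qquad\alpha_\ell=\frac2{dV}\,\frac{(d)_{\ell-1}}{\ell\,(d/2+1)_{\ell-1}}.$$
The first two come from the binomial and logarithmic series. The third is the explicit formula for the Green function in [5]. In each case $0\le\alpha_\ell\le C\ell^{s/2-1}$.

Under $\sigma$, the variable $u$ has the $\mathrm{Beta}(d/2,d/2)$ distribution, so
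$$\mu_\ell:=\int u(x,y)^\ell\,d\sigma(y)=\frac{(d/2)_\ell}{(d)_\ell}\le C\ell^{-d/2}.$$

Let $S_\ell=\sum_{i\ne j}u(x_i,x_j)^\ell\ge0$. We have $u(x,y)^\ell=\langle\xi(x),\xi(y)\rangle$ with $\xi(x)=\big(2^{-1/2}(1,x)\big)^{\otimes\ell}$. Hence
$$0\le\Big|\sum_{j\le N}\xi(x_j)-N\int\xi\,d\sigma\Big|^2=N+S_\ell-N^2\mu_\ell.$$
Thus $N^2\mu_\ell-S_\ell\le\min(N,N^2\mu_\ell)$, and
$$D_N=\sum_{\ell\ge1}\alpha_\ell\big(N(N-1)\mu_\ell-S_\ell\big)\le N\sum_{\ell\le N^{2/d}}\alpha_\ell+CN^2\sum_{\ell>N^{2/d}}\ell^{(s-d)/2-1}.$$
The second term is at most $CN^{1+s/d}$. The first is at most $CN^{1+s/d}$ if $s>0$, and at most $\frac1dN\log N+\frac N2$ if $s=0$. Adding $IN$ gives the right-hand inequalities of (a), (b) and (c). The theorem is proved. ∎

**Scope.** We do not reprove the separation theorems of [1], which are of independent interest; the argument shows that the energy theorem does not need them. For $d\ge2$, we do not determine whether the coefficient $\frac1{2d}$ in (b) can be raised to $\frac1d$.

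## References

1. D. Bilyk, L. Kryvonos, R. W. Matzke, E. Saff, *Energy, polarization, and separation of greedy sequences for Riesz and Green kernels*, arXiv:2604.14326 (2026).
2. G. Wagner, *On means of distances on the surface of a sphere (lower bounds)*, Pacific J. Math. 144 (1990), 389–398.
3. D. Bilyk, M. Mastrianni, R. W. Matzke, S. Steinerberger, *Polarization and greedy energy on the sphere*, arXiv:2302.13067 (2023).
4. S. V. Borodachov, D. P. Hardin, E. B. Saff, *Discrete Energy on Rectifiable Sets*, Springer, 2019.
5. C. Beltrán, F. Lizarte, *A lower bound for the logarithmic energy on $\mathbb S^2$ and for the Green energy on $\mathbb S^n$*, Constr. Approx. 58 (2023); arXiv:2205.02755.
6. S. Steinerberger, *A Wasserstein inequality and minimal Green energy on compact manifolds*, J. Funct. Anal. 281 (2021); arXiv:1907.09023.
7. J. S. Brauchart, P. D. Dragnev, E. B. Saff, *Riesz external field problems on the hypersphere and optimal point separation*, Potential Anal. 41 (2014), 647–678.
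8. E. A. Rakhmanov, E. B. Saff, Y. M. Zhou, *Electrons on the sphere*, in Computational Methods and Function Theory 1994, World Scientific, 1995.
9. J. G. Criado del Rey, *On the separation distance of minimal Green energy points on compact Riemannian manifolds*, preprint (2019).
10. A. López-García, D. A. Wagner, *Asymptotics of the energy of sections of greedy energy sequences on the unit circle, and some conjectures for general sequences*, Comput. Methods Funct. Theory 15 (2015), 721–750.
11. E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.
12. D. Bilyk, J. S. Brauchart, *On the lower bounds for the spherical cap discrepancy*, arXiv:2502.15984 (2025).
13. J. S. Brauchart, *Logarithmic and Riesz energy on the sphere: better bounds via elementary methods*, in Recent Advances in Approximation and Potential Theory, 2026.
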